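# Listing Hives with Polynomial Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes a Littlewood–Richardson coefficient $c$ in time $(1+c)\cdot\operatorname{poly}(L)$, where $L$ is the length of the input in binary. This proves a conjecture of Panova, and with it a conjecture of Larocca and Havlíček. Ikenmeyer's earlier algorithm is quadratic in $c$. Our algorithm lists the integer hives with a given boundary, using polynomial space and polynomial time between consecutive outputs. We obtain the same bounds for the weight spaces of semi-invariants of any acyclic quiver.

**Contents.** 1. Introduction. 2. Background. 3. Systems of hives. 4. Completing partial hives. 5. The listing algorithm. 6. Applications.

## 1. Introduction

Many multiplicities in representation theory count the integer points of a polytope. The basic example is the Littlewood–Richardson coefficient $c=c^{\nu}_{\lambda\mu}$, which counts integer hives [KT]. Computing $c$ is #P-complete for binary input [N1], and also for unary input [U]. In contrast, the saturation theorem of [KT] shows that $c>0$ exactly when the hive polytope is nonempty. Positivity can therefore be decided in polynomial time [DM], [MNS].

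Between these two problems lies the question of how the cost of computing $c$ depends on its value. In [I], Ikenmeyer uses the hive flows of [BI] to compute $c$ in time $c^2\cdot\operatorname{poly}$, and to decide whether $c\ge t$ in time $t^2\cdot\operatorname{poly}$.

In [LH], Larocca and Havlíček give a quantum algorithm whose cost is governed by the ratio $f^\nu/(f^\lambda f^\mu)$. Here $f^\lambda$ is the number of standard tableaux of shape $\lambda$. They conjecture that a classical algorithm can compute $c$ in time
$$O\Big(\frac{f^\nu}{f^\lambda f^\mu}\operatorname{poly}(n)\Big),\qquad n=|\nu|;$$
see [P, Conjecture 4.6]. Panova [P, Conjecture 4.7] makes the stronger conjecture that time $O(c\cdot\operatorname{poly}(n))$ suffices whenever $c>0$.

We prove both conjectures (Theorem 6.1 and Corollary 6.2). Our algorithm is deterministic, and $\operatorname{poly}(n)$ is replaced by a polynomial in $\log n$ and the number of parts. The same bound holds for the dimension of a weight space of semi-invariants of an acyclic quiver (Theorem 6.3).

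The algorithm fills in a hive one entry at a time. At each step it finds, by linear programming, the range of real values that the next entry can take, and it tries every integer in that range. For a general polytope most of these choices would lead nowhere, and hive polytopes do have non-integral vertices. We show that for a suitable order of the entries, every choice can be completed to an integer hive.

The completion theorem (Theorem 4.1) is proved by the extremal method of Knutson and Tao, in the hive form given by Buch [B]. One maximizes over the polytope and deforms a non-integral optimum along a cycle; see also [MPW]. To handle large flat regions we use an idea from [ST]: write each region as a Minkowski sum of unit triangles and segments, so that a cycle of summands gives two deformations with nonnegative sum. That paper proves a generalized saturation theorem, which is the closest earlier result we know, and we claim no novelty for the deformation in a single hive. We give a complete proof in the form needed here, where several hives are glued along sides whose values are not fixed in advance.

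Section 2 recalls the facts about hives that we use. Section 3 introduces systems of hives and relates them to quivers. Section 4 proves the completion theorem, Section 5 describes the algorithm, and Section 6 deduces the two conjectures.

## 2. Background

### 2.1. Hives

Let $u_1=(1,0)$, and let $u_2,u_3$ be its counterclockwise rotations by $120^\circ$ and $240^\circ$. Then $u_1+u_2+u_3=0$, and these vectors generate the triangular lattice. The lines through lattice points parallel to some $u_i$ cut the plane into unit triangles, which we call *cells*. Put
$$\Delta=\operatorname{conv}(0,\,u_1,\,u_1+u_2).$$
Read counterclockwise from the origin, the three sides of $k\Delta$ have directions $u_1,u_2,u_3$.

A *hive of size $k$* is a concave function $h:k\Delta\to\mathbb R$ that is affine on every cell and has $h(0)=0$. It is determined by its values at lattice points, and it is an *integer hive* if these values are integers. Concavity is equivalent to the *rhombus inequalities*: in each rhombus formed by two adjacent cells, the sum of the values at the obtuse corners is at least the sum at the acute corners.

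A unit edge $e=[p,p+u_i]$ has *type* $i$ and *slope*
$$\delta_e(h)=h(p+u_i)-h(p).$$
The three slopes of a cell add up to zero. The slopes along each side of $k\Delta$, read counterclockwise, are weakly decreasing.

For a weakly decreasing $\alpha\in\mathbb Z^k$, let $V_\alpha$ be the irreducible representation of $GL_k$ with highest weight $\alpha$. Its dual has highest weight $\alpha^*=(-\alpha_k,\dots,-\alpha_1)$.

**Theorem 2.1** ([KT]; see also [B]). *The number of integer hives of size $k$ whose three sides have slopes $\alpha,\beta,\gamma$ is*
$$\dim\,(V_\alpha\otimes V_\beta\otimes V_\gamma)^{GL_k}.$$
*In particular, if $\lambda,\mu,\nu$ are partitions with at most $k$ parts, then $c^\nu_{\lambda\mu}$ counts the integer hives with sides $\lambda,\mu,\nu^*$.*

We will also need a simple bound.

**Lemma 2.2.** *In a hive, every slope of type $i$ lies between the smallest and the largest slope on the side of direction $u_i$. Consequently, bounds on the slopes of two sides give bounds on the whole hive.*

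*Proof.* By symmetry take $i=1$. Let $\delta_{r,1},\dots,\delta_{r,k-r}$ be the slopes in the $r$-th horizontal row, where row $0$ is the side. The rhombi with two horizontal edges give
$$\delta_{r,j}\ge\delta_{r+1,j}\ge\delta_{r,j+1},$$
which proves the first claim. The second follows because the slopes of a cell add up to zero. ∎

### 2.2. Flat spaces

A *flat space* of a hive $h$ is a maximal two-dimensional convex region on which $h$ is affine. The flat spaces are the projections of the upper facets of the convex hull of the graph of $h$. This has the following consequences.

- Each flat space is a convex polygon that is a union of cells.
- Two flat spaces meet in a common side, in a common corner, or not at all.
- A rhombus inequality is strict if its two cells lie in different flat spaces.
- The sides of flat spaces that lie on a side of $k\Delta$ are exactly the maximal runs of equal slopes along that side.

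We traverse the boundary of every convex polygon counterclockwise. The edge vectors of $\Delta$ are then $u_1,u_2,u_3$, and those of $-\Delta$ are $-u_1,-u_2,-u_3$. We regard the segment $[0,u_i]$ as a degenerate polygon with edge vectors $u_i$ and $-u_i$. We call these five figures *elementary*.

**Lemma 2.3.** *Every flat space is a lattice translate of a Minkowski sum of elementary figures.*

*Proof.* Let $\ell_i^{\pm}\ge0$ be the length of the side of direction $\pm u_i$. The boundary closes up, so $\sum_i(\ell_i^+-\ell_i^-)u_i=0$. Hence $m=\ell_i^+-\ell_i^-$ does not depend on $i$.

Take $|m|$ copies of $\Delta$ or of $-\Delta$, according to the sign of $m$. Add $\min(\ell_i^+,\ell_i^-)$ copies of $[0,u_i]$ for each $i$. Side lengths add under Minkowski sums, so the result has the same side lengths as the flat space. These lengths determine a convex polygon up to translation. ∎

### 2.3. Linear programming

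We use two standard facts [S]. Given rational linear inequalities, one can decide feasibility and optimize a linear function exactly, in time polynomial in the binary length of the data. If the inequalities define a bounded set, the coordinates of its integer points have polynomial binary length.

## 3. Systems of hives

### 3.1. Definition

Consider finitely many triangles $k_1\Delta,\dots,k_r\Delta$, regarded as disjoint.

A *seam* consists of two intervals of consecutive boundary edges, $e_1,\dots,e_\ell$ and $e'_1,\dots,e'_\ell$. They lie on two different sides and are each numbered counterclockwise. We say that $e_j$ is *linked* to $e'_{\ell+1-j}$.

**Definition 3.1.** A *system of hives* consists of such triangles together with:

1. a collection of seams, with at most one seam interval on each side;
2. a prescribed integer slope for each boundary edge that is not in a seam;
3. optional integer upper and lower bounds on the slopes of edges in seams.

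A *solution* is a choice of a hive on each triangle which satisfies (2) and (3), and in which linked edges have opposite slopes.

The solutions form a polyhedron $P$. We call the system *bounded* if $P$ is bounded. Its *size* is $k_1+\dots+k_r$ plus the total binary length of the integers in (2) and (3).

By Theorem 2.1 and Lemma 2.2, a Littlewood–Richardson coefficient counts the integer solutions of a bounded system with one triangle and no seams.

### 3.2. Quivers

Let $Q$ be a finite quiver without oriented cycles, and write $ta$ and $ha$ for the tail and head of an arrow $a$. Let $\beta=(\beta_x)$ be a dimension vector. After deleting vertices, we may assume that every $\beta_x$ is positive. The group $\prod_x GL_{\beta_x}$ acts on
$$\operatorname{Rep}(Q,\beta)=\bigoplus_a\operatorname{Hom}(\mathbb C^{\beta_{ta}},\mathbb C^{\beta_{ha}}).$$
For an integer vector $\sigma=(\sigma_x)$, let $\operatorname{SI}(Q,\beta)_\sigma$ be the space of polynomial functions on $\operatorname{Rep}(Q,\beta)$ on which the group acts by the character $\prod_x\det^{\sigma_x}$.

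The Cauchy formula expresses the dimension of this space through Littlewood–Richardson coefficients, as in [DW]. Polytopes built from hives in this way are used in [CCK] and [VW] to decide nonvanishing. We need the following form of the construction.

**Proposition 3.2.** *The dimension of $\operatorname{SI}(Q,\beta)_\sigma$ is the number of integer solutions of a bounded system of hives. The system can be constructed in time polynomial in the size of $Q$, in $\sum_x\beta_x$, and in the binary length of $\sigma$.*

*Proof.* By the Cauchy formula,
$$\dim\operatorname{SI}(Q,\beta)_\sigma=\sum_{(\lambda(a))}\ \prod_x\ \dim\Big({\det}^{-\sigma_x}\otimes\bigotimes_{ta=x}V_{\lambda(a)}\otimes\bigotimes_{ha=x}V_{\lambda(a)}^*\Big)^{GL_{\beta_x}}.\tag{3.1}$$
Here $\lambda(a)$ runs over partitions with at most $\ell_a=\min(\beta_{ta},\beta_{ha})$ parts, padded with zeros as needed.

Fix $x$, and let $\omega_1,\dots,\omega_m$ be the highest weights of the tensor factors at $x$. By adding trivial factors we may assume $m\ge3$. Put $\eta_1=\omega_1$ and $\eta_{m-1}=\omega_m^*$. The factor at $x$ in (3.1) equals
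$$\sum_{\eta_2,\dots,\eta_{m-2}}\ \prod_{j=1}^{m-2}\dim\big(V_{\eta_j}\otimes V_{\omega_{j+1}}\otimes V_{\eta_{j+1}^*}\big)^{GL_{\beta_x}}.\tag{3.2}$$

Take one triangle of size $\beta_x$ for each factor of the product in (3.2), with its sides labelled by the three weights. For $2\le j\le m-2$, join the sides labelled $\eta_j$ and $\eta_j^*$ by a seam along their full length.

For each arrow $a$, join the first $\ell_a$ edges of the side labelled $\lambda(a)$ to the last $\ell_a$ edges of the side labelled $\lambda(a)^*$. Require the former slopes to be nonnegative. Every remaining boundary slope is prescribed, and equals $0$ or $-\sigma_x$. By Theorem 2.1, the number of integer solutions is (3.1).

It remains to check boundedness. The boundary slopes of each hive add up to zero, so every real solution satisfies
$$\sum_{ta=x}|\lambda(a)|-\sum_{ha=x}|\lambda(a)|=\sigma_x\beta_x .$$
The numbers $|\lambda(a)|$ thus form a nonnegative flow with prescribed divergence on an acyclic graph. Hence they are bounded, and so are the nonnegative entries of each $\lambda(a)$. Lemma 2.2 now bounds the hives in (3.2) one after another, for $j=1,\dots,m-2$. ∎

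## 4. Completing partial hives

### 4.1. The completion theorem

Call a cell *integral* for a solution $h$ if its three slopes are integers. Say that a solution $h'$ *respects* $h$ if it has the same slope as $h$ on

- every boundary edge whose slope in $h$ is an integer, and
- every edge of every cell that is integral for $h$.

This relation is transitive.

**Theorem 4.1.** *Every solution of a bounded system of hives is respected by some integer solution.*

The theorem follows from the existence of a deformation that is convex in its parameter.

**Lemma 4.2.** *Let $h$ be a solution that is not an integer solution. Then there are solutions $h_t$, defined for all real $t$ close to $0$, such that:*

1. *$h_0=h$, and $h_t\ne h$ for $t\ne0$;*
2. *$h_t$ respects $h$;*
3. *for each lattice point $p$, the function $t\mapsto h_t(p)$ is convex.*

*Proof of Theorem 4.1, assuming Lemma 4.2.* Let $h^\circ$ be a solution. The solutions that respect $h^\circ$ form a nonempty polytope $R$. Let $\Sigma(h)$ be the sum of the values of $h$ at all lattice points of all the triangles. Choose a vertex $h$ of $R$ at which $\Sigma$ is maximal.

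Suppose that $h$ is not an integer solution, and take a small $t\neq0$. By (2), both $h_t$ and $h_{-t}$ lie in $R$. By (3),
$$h_t(p)+h_{-t}(p)\ge 2h(p)\qquad\text{for all }p.$$
By maximality, $\Sigma(h_t)+\Sigma(h_{-t})\le2\Sigma(h)$. So equality holds at every $p$, and $h$ is the midpoint of $h_t$ and $h_{-t}$. By (1), this contradicts the choice of $h$ as a vertex. ∎

### 4.2. Construction of the deformation

We now prove Lemma 4.2. For a flat space $F$ of $h$, let $L_F$ be the linear part of $h$ on $F$. Call a side of $F$ *free* if its slope is not an integer.

**Step 1: free sides exist, and they come in pairs.**

Since each hive vanishes at the origin, some slope of $h$ is not an integer. So for some $F$, one of $L_F(u_1),L_F(u_2),L_F(u_3)$ is not an integer. These numbers add up to zero, so at least two of them are not integers. The polygon $F$ has sides of at least two types, so it has a free side.

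A free side in the interior of a triangle is shared with a second flat space. We pair these two occurrences of the side.

Now consider a free side $s$ on the boundary of a triangle. It is a maximal run of edges with a common non-integer slope. Edges outside seams have integer slopes, so $s$ lies in a seam interval. The edges linked to those of $s$ form a run $s'$ with the opposite slope.

The run $s'$ is also maximal. Indeed, an edge extending it would have a non-integer slope, so it would lie in the same seam interval. The edge linked to it would then extend $s$. Thus $s'$ is a free side of a flat space, and we pair $s$ with $s'$.

In both cases, paired sides have the same length, and their counterclockwise increments per unit edge are opposite.

**Step 2: a cycle of summands.**

Using Lemma 2.3, write each flat space as
$$F=p_F+\sum_{S\in\mathcal S_F}S,$$
where $\mathcal S_F$ is an indexed family of elementary figures. A *port* is a pair $\pi=(S,v)$, where $S\in\mathcal S_F$ and $v$ is an edge vector of $S$. It *belongs* to the side of $F$ of direction $v$, and its *value* is $\phi(\pi)=L_F(v)$.

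The number of ports belonging to a side equals the length of that side. The values of the ports of one summand add up to zero.

For each pair of free sides, choose a bijection between their ports. Matched ports have opposite values. Form a multigraph whose vertices are all the summands and whose edges are the matched pairs of ports.

The degree of a summand is the number of its ports with non-integer value, where a loop counts twice. This number is never $1$, because the values add up to zero. By Step 1 the graph has an edge, so it contains a cycle, possibly of length one or two.

Orient such a cycle. Put $\theta(\pi)=1$ if the cycle leaves a summand through $\pi$, put $\theta(\pi)=-1$ if it enters through $\pi$, and put $\theta(\pi)=0$ otherwise. Define
$$\phi_t=\phi+t\theta .$$
For every $t$, the following hold.

- The values $\phi_t$ at the ports of one summand add up to zero.
- Matched ports have opposite values.
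- Ports on sides that are not free keep their original values.

**Step 3: deforming one flat space.**

By the first of these properties, each summand $S$ has a unique linear function $L_{S,t}$ on its linear span such that $L_{S,t}(v)=\phi_t(S,v)$ for all its ports. This function depends affinely on $t$. For $x\in F$, set
$$g_{F,t}(x)=\max\Big\{\sum_{S\in\mathcal S_F}L_{S,t}(x_S)\ :\ x_S\in S,\quad p_F+\sum_S x_S=x\Big\}.\tag{4.1}$$
At $t=0$ this is $L_F(x-p_F)$, which differs from $h$ on $F$ by a constant. We claim the following.

(a) The function $g_{F,t}$ is concave on $F$ and affine on each cell.

(b) For fixed $x$, the value $g_{F,t}(x)$ is convex in $t$. If $x$ is a corner of $F$, it is affine in $t$.

(c) Along a side of $F$, read counterclockwise, the successive increments of $g_{F,t}$ are the values $\phi_t$ of the ports of that side, arranged in weakly decreasing order.

For (a), lift each $S$ to the graph of $L_{S,t}$ in $\mathbb R^3$. The graph of $g_{F,t}$ is a translate of the upper boundary of the Minkowski sum of these lifts, so $g_{F,t}$ is concave. Every face of a Minkowski sum is a sum of faces of the summands. Each maximal domain of linearity is therefore a lattice translate of a sum of faces of elementary figures. Such a polygon has lattice corners and sides parallel to the $u_i$, so it is a union of cells.

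For (b), note that (4.1) is a maximum of affine functions of $t$, taken over a set that does not depend on $t$. At a corner of $F$, this set has a single element.

For (c), let $x$ lie on the side of direction $v$. In (4.1), each $x_S$ must then lie on the face of $S$ with the same outer normal as that side. This face is a unit segment if $S$ has a port of direction $v$, and is a point otherwise. As $x$ advances along the side, the maximum is attained by traversing these segments in decreasing order of their values.

**Step 4: gluing.**

Let two paired free sides have length $\ell$, and let the port values on the first be $\xi_1\ge\dots\ge\xi_\ell$. By (c), the counterclockwise increments along the two sides are
$$\xi_1,\dots,\xi_\ell\qquad\text{and}\qquad-\xi_\ell,\dots,-\xi_1.\tag{4.2}$$
Two flat spaces traverse a common side in opposite directions. So (4.2) shows that their functions $g_{F,t}$ differ by a constant along that side. The same is true along a common side that is not free, since the increments there have not changed.

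Now fix one of the triangles, subdivided into its flat spaces. Assign to each oriented side of the subdivision the total increment of $g_{F,t}$ along it. This is independent of the adjacent flat space $F$, and it is affine in $t$. These increments add up to zero around each flat space.

The triangle is simply connected, so the increments are the differences of a unique function $H_t$ on the corners of the subdivision with $H_t(0)=0$. The values of $H_t$ are affine in $t$.

On each $F$, add a constant to $g_{F,t}$ so that it agrees with $H_t$ at the corners of $F$. By (b), this constant is affine in $t$. The resulting functions agree on common sides. They define a continuous function $h_t$ that is affine on each cell, with $h_t(0)=0$ and $h_0=h$. By (b), each value $h_t(p)$ is convex in $t$, and hence continuous in $t$. This gives property (3).

**Step 5: verification.**

We first check that $h_t$ is a solution for small $|t|$.

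- A rhombus inequality inside a flat space of $h$ holds by (a). Every other rhombus inequality is strict at $t=0$, so it holds for small $|t|$.
- A boundary edge with integer slope lies on a side that is not free, so its slope does not change. This covers all prescribed slopes, and all linked pairs with integer slopes.
- Linked edges with non-integer slopes still have opposite slopes, by (4.2).
- A non-integer slope satisfies its integer bounds strictly, so it still satisfies them for small $|t|$.

Next, suppose that a cell is integral for $h$, and let $F$ be the flat space containing it. Then every $L_F(u_i)$ is an integer, so $F$ has no free side. Hence $g_{F,t}=g_{F,0}$, and the slopes of the cell do not change. Together with the second item above, this gives property (2).

Finally, some port has $\theta(\pi)\ne0$. For $t\neq0$, (c) shows that some increment along its side differs from the common increment that this side has in $h$. This gives property (1), and completes the proof of Lemma 4.2. ∎

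**Remark 4.3.** The deformation preserves integral cells, but it need not preserve an isolated interior edge with integer slope. For example, the short diagonal of a flat rhombus can have an integer slope while its sides do not. This is why the order of the entries matters in the next section.

## 5. The listing algorithm

Fix a bounded system of hives, with polytope of solutions $P$. The lattice points of $k\Delta$ are
$$p(r,j)=j\,u_1+r\,(u_1+u_2),\qquad r,j\ge0,\quad r+j\le k .$$
We use the following coordinates $x_1,\dots,x_d$ on $P$, in this order:

1. the slope of one edge from each linked pair;
2. for each triangle in turn, the values at its interior lattice points $p(r,j)$, in lexicographic order of $(r,j)$.

The first group determines all boundary slopes, and hence all boundary values. A solution is therefore determined by its coordinates, and it is an integer solution exactly when they are all integers.

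For $a=(a_1,\dots,a_m)\in\mathbb Z^m$ with $0\le m\le d$, put
$$P(a)=\{h\in P:\ x_1(h)=a_1,\ \dots,\ x_m(h)=a_m\}.$$

**Proposition 5.1.** *If $P(a)$ is nonempty, then it contains an integer solution.*

*Proof.* Take $h\in P(a)$. By Theorem 4.1, some integer solution $h'$ respects $h$. We show that $h'\in P(a)$.

The fixed coordinates of the first group are integer boundary slopes, so they are preserved. If some coordinate of the second group is fixed, then all boundary slopes of $h$ are integers. In that case $h$ and $h'$ take the same integer values on the boundary.

We treat the fixed interior points in order. The point $p(r,j)$ forms a cell with $p(r-1,j)$ and $p(r-1,j+1)$. Each of these two points is either on the boundary or earlier in the order. By induction, $h$ and $h'$ take the same integer values at both.

The value $h(p(r,j))$ is also an integer, so the cell is integral for $h$. Its slopes are therefore the same in $h'$, and $h'(p(r,j))=h(p(r,j))$. ∎

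With this proposition, the standard backtracking method [RT] applies.

**Theorem 5.2.** *There is a deterministic algorithm that lists the integer solutions of a bounded system of hives, each exactly once. The time before the first output, between consecutive outputs, and after the last output is polynomial in the size of the system. So is the space used.*

*Proof.* First test whether $P$ is empty, and stop if it is.

Otherwise, consider the rooted tree whose nodes are the integer tuples $a$ with $P(a)\neq\varnothing$. The parent of a tuple is obtained by deleting its last entry. The nodes at depth $d$ are the integer solutions. By Proposition 5.1, every node has a descendant at depth $d$, or is itself at that depth.

At a node $a$ of depth $m<d$, solve two linear programs to find the minimum $\underline b$ and the maximum $\overline b$ of $x_{m+1}$ on $P(a)$. Since $P(a)$ is convex, the children of $a$ are exactly the tuples $(a,b)$ with
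$$b\in\mathbb Z,\qquad\lceil\underline b\rceil\le b\le\lfloor\overline b\rfloor .$$

Traverse the tree depth first, storing only the current tuple and the endpoints of these intervals along its path. To pass from one output to the next, climb to the nearest node with an unvisited child, and then descend to depth $d$. The descent cannot stop early. It takes at most $d$ steps and solves at most $2d$ linear programs.

The number $d$ and the number of inequalities defining $P$ are polynomial in the size of the system. Every stored integer is a coordinate of an integer point of $P$, so it has polynomial binary length. Each linear program therefore takes polynomial time and space. ∎

## 6. Applications

For a single triangle of size $k$ with no seams, we have $d=\binom{k-1}{2}$. Theorems 2.1 and 5.2 give our main result.

**Theorem 6.1.** *Let $\lambda,\mu,\nu$ be partitions with at most $k$ parts, given as lists of parts in binary, with total length $L$. A deterministic algorithm computes $c^\nu_{\lambda\mu}$ in time*
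$$(1+c^\nu_{\lambda\mu})\cdot\operatorname{poly}(L)$$
*and space $\operatorname{poly}(L)$. It solves at most $1+(k-1)(k-2)\,c^\nu_{\lambda\mu}$ linear programs. For any $t\geq1$, it decides whether $c^\nu_{\lambda\mu}\ge t$ in time $t\cdot\operatorname{poly}(L)$.*

*Proof.* List the integer hives with sides $\lambda,\mu,\nu^*$ and count them. The counter has polynomial length, since there are at most $2^{\operatorname{poly}(L)}$ such hives. For the last statement, stop after $t$ outputs. ∎

**Corollary 6.2.** *The conjectures of Panova and of Larocca and Havlíček hold. That is, let $n=|\nu|=|\lambda|+|\mu|$. When $c^\nu_{\lambda\mu}>0$, it can be computed in time $O(c^\nu_{\lambda\mu}\operatorname{poly}(n))$, and hence in time*
$$O\Big(\frac{f^\nu}{f^\lambda f^\mu}\operatorname{poly}(n)\Big).$$
*When $c^\nu_{\lambda\mu}=0$, this is detected in time $\operatorname{poly}(n)$.*

*Proof.* The input length is polynomial in $n$, so the first and last statements follow from Theorem 6.1. Restricting the irreducible representation of $S_n$ of shape $\nu$ to $S_{|\lambda|}\times S_{|\mu|}$ gives
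$$f^\nu=\sum_{\lambda'\vdash|\lambda|,\ \mu'\vdash|\mu|}c^\nu_{\lambda'\mu'}\,f^{\lambda'}f^{\mu'} .$$
Hence $c^\nu_{\lambda\mu}\le f^\nu/(f^\lambda f^\mu)$. ∎

Combining Proposition 3.2 with Theorem 5.2 gives the corresponding statement for quivers.

**Theorem 6.3.** *Let $Q$ be an acyclic quiver, $\beta$ a dimension vector in unary, and $\sigma$ a weight in binary, with total input length $L$. A deterministic algorithm computes $D=\dim\operatorname{SI}(Q,\beta)_\sigma$ in time $(1+D)\cdot\operatorname{poly}(L)$ and space $\operatorname{poly}(L)$. For any $t\ge1$, it decides whether $D\ge t$ in time $t\cdot\operatorname{poly}(L)$.*

**Remark 6.4.** Narayanan [N2] asks whether every Littlewood–Richardson coefficient can be approximated within a factor $1\pm\varepsilon$ in randomized polynomial time. Our results do not answer this question. The tree in Theorem 5.2 has no dead ends, but we have no efficient way to compare the sizes of its branches.
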